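# Solutions past blow-up for a supercritical drift-diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Keller–Segel equation with diffusion of order $\alpha<1$, chemosensitivity $\chi$ and logistic damping $0<r<\chi$, after its solutions cease to be bounded. Let $\gamma=(\chi-r)/(2\chi-r)$. For $\alpha<\gamma$ we show that $(1+u)^{-1/\gamma}$ remains Lipschitz while $u$ becomes infinite. Consequently, an open set of smooth data produces singularities that last for a whole interval of time. For $\alpha\ge\gamma$ no weak solution does this. For $\alpha<\gamma(1-\gamma)$ we prove that the continuation through the singularities is unique among all nonnegative distributional solutions, with no entropy condition. The Lipschitz bound and uniqueness hold up to an explicit time, which tends to infinity as the diffusion weakens. Without diffusion they are global.

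## 1. Introduction

Equations of the form
$$\partial_tu=-\Lambda^\alpha u+\chi\,\partial_x(uB(u))+f(u),\qquad \Lambda=\sqrt{-\partial_x^2},\tag{1}$$
describe a density that spreads by jumps, moves with a velocity it generates, and reacts. They include the fractal Burgers equation and the parabolic-elliptic Keller–Segel model.

When the diffusion is too weak to prevent singularities, one wants to know whether the equation still determines the evolution. For the Burgers equation it does, thanks to the entropy condition and the comparison principle [1]. The logistic Keller–Segel equation has no comparison principle. Burczak & Granero-Belinchón [4] constructed global weak solutions for it. This paper concerns their singularities and their uniqueness.

### 1.1. Considered problem

We consider (1) on $\mathbb T=\mathbb R/2\pi\mathbb Z$, with $0<\alpha<1$, $f(u)=ru(1-u)$, $0<r<\chi$, and
$$B(u)=-\partial_x(1-\partial_x^2)^{-1}u\qquad\text{or}\qquad B(u)=\partial_x^{-1}(u-\langle u\rangle).\tag{2}$$
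Multiplying time by $\chi$ and setting $\mu=r/\chi$, $\nu=1/\chi$, $b=-B(u)$, we obtain
$$\partial_tu+\nu\Lambda^\alpha u+\partial_x(bu)=\mu u(1-u),\qquad \partial_xb=v-u,\qquad \langle b\rangle=0.\tag{3}$$
Here $v=G*u$, where $G\ge0$ is even, Lipschitz and has integral one. We also allow $\nu=0$. The relevant exponents are
$$\kappa=1-\mu,\qquad p=\frac1\kappa,\qquad \gamma=\frac1{p+1}=\frac{\chi-r}{2\chi-r}<\frac12.\tag{4}$$
With $D_t=\partial_t+b\partial_x$, equation (3) reads
$$D_tu+\nu\Lambda^\alpha u=F(u),\qquad F(s)=F(t,x,s)=\kappa s^2+(\mu-v)s.\tag{5}$$

### 1.2. Outline of results

Smooth solutions are global for $\alpha>\kappa$ by [4]. Below this value we find a second threshold.

* For $\alpha\ge\gamma$, every weak solution is bounded near almost every time (Theorem 1).
* For $\alpha<\gamma$, singularities form from an open set of smooth data and then travel with the flow. They are at least as strong as $|x|^{-\gamma}$, and there are finitely many at almost every time (Theorem 2).
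* For $\alpha<\gamma(1-\gamma)$, the weak solution stays unique while singularities form, move and merge (Theorem 3).

To see where $\gamma$ comes from, keep only the terms that dominate at high density when $\nu=0$: $D_tu=\kappa u^2$ and $\partial_xb=-u$. Then $|x|^{-\gamma}$ is a steady state, and $\partial_x(u^{-1/\gamma})$ is constant along characteristics. On this steady state, $\Lambda^\alpha u$ is of lower order than $u^2$ exactly when $\alpha<\gamma$.

For $\nu>0$, Theorems 2 and 3 hold on a finite interval, which for an open set of data extends beyond the blow-up time. We do not prove uniqueness after a singularity has faded away. Nor do we prove uniqueness past blow-up for $\gamma(1-\gamma)\le\alpha<\kappa$, although $\gamma(1-\gamma)/\kappa\to1$ as $r/\chi\to1$.

### 1.3. Plan of the paper

Section 2 discusses earlier work and Section 3 states the results. Section 4 collects properties of arbitrary weak solutions. Sections 5, 6 and 7 prove the three theorems. The appendix contains two pointwise lemmas on $\Lambda^\alpha$.

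### 1.4. Notation

Functions on $\mathbb T$ are identified with periodic functions on $\mathbb R$, and $\langle\cdot\rangle$ denotes the mean. We use
$$\Lambda^\alpha u(x)=\int_{\mathbb R}K(h)\big(u(x)-u(x+h)\big)\,dh,\qquad K(h)=c_\alpha|h|^{-1-\alpha},\quad 0<c_\alpha\le\frac\alpha2.$$
For $\alpha\le1/2$,
$$\int_{|h|>\ell}K\le\ell^{-\alpha},\qquad \int_{|h|<\ell}|h|K\le\ell^{1-\alpha}.\tag{6}$$
We set $\mathcal N=\max\{\|u_0\|_{L^1},2\pi\}$. A *characteristic* is a solution of $\dot X=b(t,X)$.

### 1.5. Functional spaces

For $u:\mathbb T\to[0,\infty]$, let $[u]$ be the Lipschitz constant of $(1+u)^{-1/\gamma}$, and let
$$\mathcal X=\{u\in L^p(\mathbb T):\ u\ge0,\ [u]<\infty\}.$$
This class contains all nonnegative Lipschitz functions. It also contains unbounded functions such as $|\sin x|^{-\gamma}$. If $u(t)\in\mathcal X$, we write $\Sigma(t)=\{x:u(t,x)=\infty\}$.

## 2. Prior results for one-dimensional drift-diffusion equations

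For $r=0$, solutions are global when $\alpha>1$ (Escudero [11]) and when $\alpha=1$ (Burczak & Granero-Belinchón [5]). They may blow up when $\alpha<1$ (Bournaveas & Calvez [2]).

For $r>0$, the paper [4] proves global smoothness when $\alpha>1-r/\chi$. It also constructs weak solutions, under a lower bound on $\alpha$ when $r/\chi$ is small. In [6] the same authors prove uniqueness in $L^\infty L^2\cap L^2H^\alpha$ for $\alpha>1$, and leave open weak-strong uniqueness for a natural class of weak solutions. In one dimension, Remark 2 below answers this question before blow-up, and Theorem 3 goes beyond it.

Without diffusion, blow-up for $r<\chi$ is due to Winkler [20]; see also Kang & Stevens [13] and Cao & Griette [7]. These results stop at the first singular time.

For classical diffusion in higher dimensions, Tello & Winkler [19] obtained global solutions. Fuest [12] and Liu, Wang & Zhou [17] proved blow-up for weak damping. The latter work also treats diffusion as a perturbation of an inviscid singularity.

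If $v$ and the linear growth are dropped, (3) becomes
$$b_{xt}+bb_{xx}+\kappa b_x^2+\nu\Lambda^\alpha b_x=0.$$
For $\nu=0$ and $\kappa=1/2$ this is the Hunter–Saxton equation. Its dissipative solutions are unique past wave breaking; see Zhang & Zheng [21], Bressan & Constantin [3] and Dafermos [9]. Cusp formation in related transport equations is studied by Kim, Kwon & Shim [14].

We borrow from [3, 9] the idea of comparing two solutions along their own characteristics. With diffusion the Lagrangian equations are no longer explicit, and the two flows distort the kernel $K$ in different and degenerate ways. We also use the renormalization of DiPerna & Lions [10], the doubling of variables [8], and moduli of continuity in the spirit of Kiselev, Nazarov & Shterenberg [15]. The count of singular times follows Leray [16] and Scheffer [18].

## 3. Statement of results

**Definition 1.** A *weak solution* with datum $u_0$ is a function $u\ge0$ that belongs to $L^2((0,T)\times\mathbb T)$ for every $T$ and satisfies (3), with $u(0)=u_0$, in the sense of distributions.

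This is the definition of [4], restricted to nonnegative functions. A time $t>0$ is *singular* if $u\notin L^\infty(I\times\mathbb T)$ for every open interval $I\ni t$.

**Theorem 1.** *Let $\nu>0$ and $0\le u_0\in L^p$.*

*(i) A weak solution exists for every $\alpha\in(0,1)$.*

*(ii) If $\alpha\ge\gamma$, the singular times of every weak solution form a set of Lebesgue measure zero. If $\gamma<\alpha<\kappa$, this set has zero Hausdorff measure of dimension $1/\alpha-p$.*

For $\alpha<\gamma$ and $u_0\in\mathcal X$, let $A$ solve
$$A'=C_*A\,(1+\nu A^\alpha)^{\frac{\gamma+\alpha}{\gamma-\alpha}},\qquad A(0)=C_*(1+[u_0]),\tag{7}$$
and let $[0,T^*)$ be its maximal interval of existence. The constant $C_*\ge1$ depends only on $\mu,\mathcal N,\alpha$, and it stays bounded as $\alpha\to0$. Hence $T^*\to\infty$ as $\nu\to0$ or $\alpha\to0$, and $T^*=\infty$ if $\nu=0$.

**Theorem 2.** *Let $\alpha<\gamma$, $\nu\ge0$ and $u_0\in\mathcal X$. Every weak solution has the following properties.*

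*(i) The function $(1+u)^{-1/\gamma}$ is continuous on $[0,T^*)\times\mathbb T$, and $[u(t)]\le A(t)$. In particular,*
$$1+u(t,x)\ge\big(A(t)\operatorname{dist}(x,\Sigma(t))\big)^{-\gamma}.$$

*(ii) Let $T<T^*$. There are $k_0$ and $C$, depending only on $A(T)$, $\mathcal N$ and the parameters, with the following property. If $k_0\le u(t_0,x_0)\le\infty$, then the characteristic issued from $(t_0,x_0)$ lies in $\Sigma(t)$ whenever $t_0+C/u(t_0,x_0)\le t\le T$.*

*(iii) The number of points of $\Sigma(t)$ is bounded by a function in $L^1_{\rm loc}([0,T^*))$.*

The exponent $\gamma$ in the lower bound cannot be increased, because $u(t)\in L^q$ for all $q<1/\gamma$ and almost every $t$ (Lemma 2).

**Corollary 1.** *Let $\nu>0$. There is a weak solution with smooth datum whose singular times contain an interval if and only if $\alpha<\gamma$. In that case this happens, inside $(0,T^*)$, for all weak solutions with data in a nonempty $C^1$-open set.*

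Our main result is the following.

**Theorem 3.** *Let $\nu\ge0$, $u_0\in\mathcal X$ and*
$$\alpha<\gamma(1-\gamma)=\frac{\chi(\chi-r)}{(2\chi-r)^2}.$$
*Then all weak solutions with datum $u_0$ coincide on $[0,T^*)$. More generally, if one of them belongs to $\mathcal X$ at every time of $[0,T)$, then all of them coincide on $[0,T]$.*

**Corollary 2.** *For $\nu=0$, every $u_0\in\mathcal X$ has exactly one global weak solution. For fixed $\alpha<\gamma$, all weak solutions of (3) with datum $u_0$ converge to it in $L^2((0,T)\times\mathbb T)$ as $\nu\to0$, for every $T$.*

**Remark 1.** The bound in Theorem 2(i) cannot be global in general. If $\mathcal N=2\pi$ and $\nu$ is large, Lemma 3 shows that every weak solution is eventually bounded. By Theorem 2(ii), singularities can nevertheless form, and they cannot disappear while $[u(t)]$ stays bounded.

## 4. Preliminary results

### 4.1. Renormalization

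Let $u_\varepsilon$ be the mollification of $u$ in $x$ by a nonnegative, compactly supported kernel. In differential relations, $o(1)$ denotes a term that tends to zero in $L^1$ on bounded time intervals as $\varepsilon\to0$.

**Lemma 1.** *Every weak solution belongs to $C([0,\infty);L^1)$ and satisfies $\|u(t)\|_{L^1}\le\mathcal N$. The functions $b,v$ are continuous, with $v\ge0$ and $|b|+v+|\partial_xv|\le C\mathcal N$. Moreover,*
$$\partial_tu_\varepsilon+\nu\Lambda^\alpha u_\varepsilon+\partial_x(bu_\varepsilon)=\mu u_\varepsilon(1-u_\varepsilon)+o(1).\tag{8}$$
*If $W(t,x)$ is bounded and Lipschitz and $g=(\pm(u_\varepsilon-W))_+$, then*
$$\partial_tg+\partial_x(bg)\le\pm\mathbf 1_{\{g>0\}}\big(F(W)-D_tW-\nu\Lambda^\alpha u_\varepsilon\big)+(1+|W|)g+o(1).\tag{9}$$
*With the plus sign, (9) also holds if $0\le W\le\infty$ and all truncations of $W$ are Lipschitz.*

*Proof.* Integrating (3) and using Jensen's inequality gives the mass bound, and hence the bounds on $b$ and $v$.

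The commutator lemma [10, Lemma II.1] states that $\partial_x(bu_\varepsilon-(bu)_\varepsilon)=o(1)$ when $b\in L^2_tH^1_x$ and $u\in L^2_{t,x}$. This gives (8). Subtract (8) for two values of $\varepsilon$ and multiply by the sign of the difference. It follows that $(u_\varepsilon)$ is Cauchy in $C([0,T];L^1)$, which gives the continuity statements.

Let $e=u_\varepsilon-W$. Since $\partial_x(bW)=b\partial_xW+(v-u)W$, we have
$$\partial_te+\partial_x(be)=F(W)-D_tW-\nu\Lambda^\alpha u_\varepsilon+(\mu+(1-2\mu)W)e-\mu e^2+(u-u_\varepsilon)W+o(1).$$
Multiply by $\pm\mathbf 1_{\{g>0\}}$. For the minus sign, use $g\le W$ on $\{g>0\}$. The term $(u-u_\varepsilon)W\mathbf 1_{\{g>0\}}$ is $o(1)$ also in the unbounded case, because there $0\le W\le u_\varepsilon$ on $\{g>0\}$. ∎

Since $\partial_xb\le C$, characteristics are unique forward in time. They depend on the starting point in a nondecreasing and Lipschitz way.

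**Remark 2.** Let $\bar u\in L^\infty(0,T;W^{1,1})$ be a solution with velocity $\bar b$, and let $u$ be any weak solution. Then $e=u-\bar u$ solves
$$\partial_te+\nu\Lambda^\alpha e+\partial_x(be)=\mu(1-u-\bar u)e-\partial_x((b-\bar b)\bar u).$$
The same mollification gives $\frac d{dt}\|e\|_{L^1}\le C\|e\|_{L^1}$, for any $\alpha\in(0,2]$. Thus weak solutions agree with the classical one as long as it exists.

### 4.2. Auxiliary energy estimates

**Lemma 2.** *If $u_0\in L^p$, every weak solution satisfies*
$$\sup_{t\le T}\|u(t)\|_{L^p}^p+\sup_{k>0}k^{1/\gamma}\int_0^T|\{u(t)>k\}|\,dt+\nu\int_0^T\|u^{p/2}\|^2_{\dot H^{\alpha/2}}\,dt\le C(\mu,T)\|u_0\|_{L^p}^p.\tag{10}$$
*Hence $u\in L^q_{t,x}$ for all $q<1/\gamma$. If $\nu>0$, then also $u\in L^p_tL^{p/(1-\alpha)}_x$.*

*Proof.* Let $\Phi(s)=s^p$ on $[0,k]$, continued by its tangent line. Then
$$\Phi\le s\Phi'\le p\Phi,\qquad s\Phi-\kappa s^2\Phi'=(p-1)k^{p-1}s(s-k)_+.$$
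Testing (8) with $\Phi'(u_\varepsilon)$ and using $v\ge0$, we get
$$\frac d{dt}\int\Phi(u_\varepsilon)+(p-1)k^{p-1}\int u_\varepsilon(u_\varepsilon-k)_++\nu\int\Phi'(u_\varepsilon)\Lambda^\alpha u_\varepsilon\le p\int\Phi(u_\varepsilon)+o(1).$$
Apply Gronwall's lemma and let $\varepsilon\to0$. The second term controls $k^{p+1}|\{u>2k\}|$.

For the other two bounds, symmetrize the dissipation and let $k\to\infty$. Use Fatou's lemma and the inequality $(s^{p-1}-\bar s^{p-1})(s-\bar s)\ge c(s^{p/2}-\bar s^{p/2})^2$. The last assertion is the Sobolev embedding. ∎

## 5. Proof of Theorem 1

### 5.1. Existence

The approximate problems of [4, Section 5.1] have mollified data and an extra diffusion $\epsilon\Lambda^{1.75}$. They have global, smooth, nonnegative solutions, which satisfy (10) uniformly in $\epsilon$.

The bound on $u^{p/2}$ makes spatial translations equicontinuous in $L^1_{t,x}$, and the time derivatives are bounded in $L^1_tH^{-3}_x$. Hence a subsequence converges in $L^1_{t,x}$. Since $1/\gamma>2$, it converges in $L^2_{t,x}$, which suffices to pass to the limit in (3).

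### 5.2. A criterion for boundedness

**Lemma 3.** *There is $\epsilon_0=\epsilon_0(\alpha)>0$ with the following property. If $\nu>0$, $k\ge\mathcal N$ and*
$$\int(u(t_0)-k)_+\le\epsilon_0\nu^{1/\alpha}k^{1-1/\alpha},\tag{11}$$
*then $u(t)\le2k$ for $\frac1{12k}\le t-t_0\le\frac1{6k}$.*

*Proof.* Use (9) with $W=k/(1-3k(t-t_0))\in[k,2k]$, so that $F(W)-W'\le-k^2$. Put $E=\int(u_\varepsilon-W)_+$ and $S=\{u_\varepsilon>W\}$. Then $|S|\le1$, and the complement of $S$ fills at least half of any interval of radius $|S|$. Therefore
$$\int_S\Lambda^\alpha u_\varepsilon=\int_S\int_{S^c}K(x-y)\big(u_\varepsilon(x)-u_\varepsilon(y)\big)\,dy\,dx\ge cE|S|^{-\alpha}.$$
By Young's inequality,
$$E'\le3kE-k^2|S|-c\nu E|S|^{-\alpha}+o(1)\le3kE-c(\nu k^{2\alpha}E)^{\frac1{1+\alpha}}+o(1).$$
Let $\varepsilon\to0$. In the time variable $k(t-t_0)$, the function $e=E/(\nu^{1/\alpha}k^{1-1/\alpha})$ satisfies $e'\le3e-ce^{1/(1+\alpha)}$. If $e(0)\le\epsilon_0$ with $\epsilon_0$ small, then $e$ vanishes on $[1/12,1/6]$. ∎

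### 5.3. Singular times

Let $\alpha\ge\gamma$, so that $m=p/(1-\alpha)\ge1/\alpha$. By Lemma 2, $u(t_0)\in L^{1/\alpha}$ for almost every $t_0$. For such $t_0$,
$$k^{1/\alpha-1}\int(u(t_0)-k)_+\le\int_{\{u(t_0)>k\}}u(t_0)^{1/\alpha}\longrightarrow0,$$
so (11) holds for all large $k$. Hence some interval $(t_0,t_0+\tau)$ contains no singular time. Only countably many singular times can have this property, so the singular times form a null set.

Now let $d=1/\alpha-p\in(0,1)$ and let $t$ be singular. For $t_0<t$ close to $t$, condition (11) must fail with $k=1/(8(t-t_0))$. This gives $\|u(t_0)\|_{L^m}^p\ge ck^{1-d}$, and so
$$\int_{t-\tau}^t\|u\|_{L^m}^p\ge c\tau^d\qquad\text{for small }\tau.$$
The integrand is locally integrable and the singular times form a null set. Vitali's covering lemma therefore shows that their $d$-dimensional measure is zero. ∎

## 6. Proof of Theorem 2

### 6.1. An auxiliary unknown

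We perturb $(1+u)^{-1/\gamma}$ so that its equation gains a damping term. Let $\sigma=(\alpha+\gamma)/2$ and
$$\mathcal U(\zeta)=\zeta^{-\gamma}+\zeta^{-\sigma},\qquad \rho=-1/\mathcal U',\qquad \Theta=\kappa\rho\,\mathcal U^2.$$
Define $Z\in[0,\zeta_0]$ by $1+u=\mathcal U(Z)$, where $\mathcal U(\zeta_0)=1$. On this range
$$\mathcal U\sim\zeta^{-\gamma},\qquad\rho\sim\zeta^{1+\gamma},\qquad\Theta\sim\zeta^{1-\gamma},\qquad [u]\le\operatorname{Lip}Z\le C[u].$$
For all $\zeta>0$,
$$1+\sigma\le\zeta\rho'/\rho\le1+\gamma.\tag{12}$$
With $\delta=\gamma-\sigma$ and $\tau=\zeta^\delta$, a computation gives
$$\Theta'-\mathcal U=\kappa\,\mathcal U\Big(\frac{\mathcal U\mathcal U''}{(\mathcal U')^2}-1-\frac1\gamma\Big)=\kappa\,\mathcal U\,\frac{\delta(1+\delta)\tau+\delta\sigma\tau^2/\gamma}{(\gamma+\sigma\tau)^2}\ge c\,\zeta^{-\sigma}.\tag{13}$$

Write $\rho F(\mathcal U-1)=\Theta+P$. The function $P(t,x,\zeta)$ is continuous, Lipschitz in $(x,\zeta)\in\mathbb R\times[0,\zeta_0]$, and vanishes at $\zeta=0$. Formally, (5) becomes
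$$D_tZ+\Theta(Z)+P(t,x,Z)=\nu\rho(Z)\mathcal L(t,x,Z),\tag{14}$$
where
$$\mathcal L(t,x,\zeta)=\int_{\mathbb R}K(h)\big(\mathcal U(\zeta)-1-u(t,x+h)\big)\,dh.$$

### 6.2. Barriers

We first show that singularities cannot appear abruptly.

**Lemma 4.** *Let $\phi\le\zeta_0$ be Lipschitz on $[t_1,t_2]\times\mathbb T$, with $|\partial_x\phi|\le L$. There is $C_L$, depending only on $L$, $\mathcal N$ and the parameters, such that the conditions*
$$Z(t_1)\ge\phi(t_1),\qquad D_t\phi\le-C_L\phi^{\gamma-\alpha}\ \text{ on }\{\phi>0\}$$
*imply $Z\ge\phi$ almost everywhere.*

*Proof.* Let $W=\mathcal U(\phi)-1$ where $\phi>0$ and $W=\infty$ elsewhere, and let $g=(u_\varepsilon-W)_+$. Call $x,y$ *close* if $2L|x-y|<\min\{\phi(x),\phi(y)\}$, and set
$$\mathcal Ag(x)=\int_{y\text{ close to }x}K(x-y)\big(g(x)-g(y)\big)\,dy.$$
Close points satisfy $|W(x)-W(y)|\le C|x-y|/\rho(\phi(x))$. All other points satisfy $|x-y|\ge\phi(x)/(3L)$, and for them we use the mass bound. Thus, on $\{g>0\}$,
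$$\Lambda^\alpha u_\varepsilon\ge\mathcal Ag-C\phi^{-1-\alpha}.$$
Also $F(W)\le C\phi^{-1-\alpha}$ and $D_tW\ge cC_L\phi^{-1-\alpha}$. Since $\mathcal Ag\le0$ where $g=0$, inequality (9) gives, for large $C_L$,
$$\partial_tg+\partial_x(bg)+\nu\mathcal Ag\le(1+W)g+o(1).$$
The operator $\mathcal A$ is symmetric and $|\mathcal A\phi|\le C\phi_+^{1-\alpha}$. Hence
$$\frac d{dt}\int\phi g\le\int g\big(D_t\phi+C\phi^{1-\alpha}+C\phi^{1-\gamma}\big)+o(1)\le o(1),$$
because $\gamma-\alpha<1-\gamma$. Let $\varepsilon\to0$. ∎

Let $\overline Z$ and $\underline Z$ be the essential upper and lower semicontinuous envelopes of $Z$ on $[0,\infty)\times\mathbb R$. Since $u\in C_tL^1_x$, we have $\underline Z\le Z\le\overline Z$ for every $t$ and almost every $x$.

**Lemma 5.** *Let $\phi$ be $C^1$ near $(t_0,x_0)$, with $t_0>0$, and let $\zeta=\phi(t_0,x_0)$.*

*(i) If $\phi$ touches $\overline Z$ from above at this point and $\zeta>0$, then at this point*
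$$D_t\phi+\Theta(\zeta)+P(t_0,x_0,\zeta)\le\nu\rho(\zeta)\mathcal L(t_0,x_0,\zeta).$$

*(ii) If $\phi$ touches $\underline Z$ from below and $\zeta>0$, the opposite inequality holds.*

*(iii) If $\phi$ touches $\underline Z$ from below and $\zeta=0$, then $D_t\phi\ge0$ at this point.*

*Moreover, (iv) $\overline Z(0,\cdot)=\underline Z(0,\cdot)=Z_0:=\mathcal U^{-1}(1+u_0)$.*

In (i) and (ii), the touching bounds the integrand of $\mathcal L$ on one side by $C|h|K(h)$ near $h=0$. So $\mathcal L$ is defined in the extended reals.

*Proof.* (ii) We may assume that the touching is strict. Let $W=\mathcal U(\phi)-1$, and let $\Lambda^\alpha_R$ have the kernel $K\mathbf 1_{|h|<R}$. We claim that at $(t_0,x_0)$, for every small $R$,
$$D_tW+\nu\Lambda_R^\alpha W+\nu\int_{|h|>R}K(h)\big(W-u(\cdot+h)\big)\,dh\le F(W).$$
Letting $R\to0$ then gives (ii).

Suppose the claim fails. By continuity of $b$, of $v$ and of $t\mapsto u(t)\in L^1$, the opposite inequality holds in a small neighbourhood $Q$ of the point. It still holds there with $W-\delta$ and $u_\varepsilon$ in place of $W$ and $u$, if $\delta$ and then $\varepsilon$ are small.

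By strictness, within distance $2R$ of the point the function $g=(u_\varepsilon-W+\delta)_+$ is compactly supported in $Q$. Set $g=0$ outside $Q$. On $\{g>0\}$,
$$\Lambda^\alpha u_\varepsilon\ge\Lambda^\alpha_Rg+\Lambda^\alpha_RW+\int_{|h|>R}K(h)\big(W-\delta-u_\varepsilon(\cdot+h)\big)\,dh.$$
Since $\int_{\{g>0\}}\Lambda_R^\alpha g\ge0$, inequality (9) gives $\frac d{dt}\int g\le C\int g+o(1)$. Hence $u\le W-\delta$ in $Q$, which contradicts the touching.

(i) The proof is the same, with $g=(W+\delta-u_\varepsilon)_+$ and the inequalities reversed.

(iii) Suppose $D_t\phi(t_0,x_0)=-3c<0$. Let $L=4|\partial_x\phi(t_0,x_0)|+1$ and $t_1=t_0-\tau$. Define
$$\psi=2c\tau-c(t-t_1)-L\operatorname{dist}_{\mathbb T}\big(x,\ x_0+b(t_0,x_0)(t-t_0)\big).$$
For small $\tau$ we have $Z(t_1)\ge\psi(t_1)$. Also $D_t\psi\le-c/2$ on $\{\psi>0\}$, because $b$ is continuous. As $\psi\le2c\tau$, Lemma 4 applies on $[t_1,t_0+\tau]$. It gives $\underline Z(t_0,x_0)\ge c\tau$, a contradiction.

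(iv) Lemma 4 gives $Z\ge Z_0-Ct$. For each $k$, the function $W=\min\{u_0,k\}-C_kt$ is Lipschitz, so $\Lambda^\alpha W$ is bounded. For $g=(W-u_\varepsilon)_+$ we have $\int_{\{g>0\}}\Lambda^\alpha u_\varepsilon\le\int_{\{g>0\}}\Lambda^\alpha W$. Hence (9) gives $u\ge W$ if $C_k$ is large. ∎

### 6.3. The Lipschitz estimate

We prove that $\overline Z(t,x)-\underline Z(t,y)\le A(t)|x-y|$ for $t<T^*$. This gives $\overline Z=\underline Z$ and part (i) of the theorem.

Suppose the inequality fails at some time smaller than $T<T^*$. For small $\lambda>0$,
$$m=\max_{t<T,\ x,y\in\mathbb R}\Big\{\frac{\overline Z(t,x)-\underline Z(t,y)}{A(t)}-|x-y|-\frac\lambda{T-t}\Big\}>0.$$
With the increasing function $e(t)=m+\lambda/(T-t)$, we have
$$\overline Z(t,x)-\underline Z(t,y)\le A(t)\big(|x-y|+e(t)\big).\tag{15}$$
Equality holds somewhere. By Lemma 5(iv), it does not hold at $t=0$.

Maximize
$$\overline Z(t,x)-\underline Z(s,y)-A(t)\Big(\sqrt{(x-y)^2+\delta^2}+e(t)\Big)-\frac{(t-s)^2}\delta.$$
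As $\delta\to0$, a subsequence of the maximum points converges, modulo periods, to a point $(t,x,t,y)$ of equality in (15). The values $\xi_\delta,\eta_\delta$ of the two envelopes converge to $\xi=\overline Z(t,x)$ and $\eta=\underline Z(t,y)$. By reflection we may assume $d=x-y\ge0$. Then $\xi-\eta=A(d+e)>0$.

Apply Lemma 5 at the two points and subtract. The derivatives of $(t-s)^2/\delta$ cancel. The two test functions have the same slope, which is bounded and tends to $A$ if $d>0$.

We now pass to the limit in the nonlocal terms. By maximality, the range $|h|<R$ contributes at most $CR^{1-\alpha}$ with the unfavourable sign. The range $|h|>R$ converges, because $u\in C_tL^1_x$. If $\eta=0$, the second point is treated differently. Either $\eta_\delta=0$ and we use Lemma 5(iii), or we split the integral at $|h|=\eta_\delta/(2A)$ and obtain $\rho(\eta_\delta)\mathcal L\ge-C\eta_\delta^{\gamma-\alpha}\to0$.

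Letting $\delta\to0$ and then $R\to0$, we arrive at
$$\begin{aligned}A'(d+e)&+A\big(b(t,x)-b(t,y)\big)+\Theta(\xi)-\Theta(\eta)\\&\le C(\xi-\eta)+\nu\big(\rho(\xi)\mathcal L(t,x,\xi)-\rho(\eta)\mathcal L(t,y,\eta)\big).\end{aligned}\tag{16}$$
The last term is absent if $\eta=0$. We used $d\le\xi-\eta$ to bound the contribution of $P$.

By (15), for almost every $w$ and $h$,
$$\eta+A(d-|w-x|)\le Z(w)\le\xi+A|w-x|,\qquad Z(x+h)-Z(y+h)\le\xi-\eta.\tag{17}$$
The first inequality controls the compression between $y$ and $x$:
$$A\big(b(t,y)-b(t,x)\big)\le A\int_y^xu\le A\int_0^d\mathcal U(\eta+As)\,ds\le\int_\eta^\xi\mathcal U.$$
By (13), the left side of (16) is therefore at least $(A'/A+c\xi^{-\sigma})(\xi-\eta)$. Lemma 6 in the appendix bounds the nonlocal term by $C\nu A^\alpha\xi^{-\alpha}(\xi-\eta)$. Young's inequality then gives
$$\frac{A'}A\le C+C\nu A^\alpha\xi^{-\alpha}-c\xi^{-\sigma}\le C(1+\nu A^\alpha)^{\frac\sigma{\sigma-\alpha}}.$$
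Since $\frac\sigma{\sigma-\alpha}=\frac{\gamma+\alpha}{\gamma-\alpha}$, this contradicts (7) if $C_*$ is large. The constants in the last display do not depend on $\nu$, and by (6) they are uniform as $\alpha\to0$.

### 6.4. The singular set

In the open set $\{Z>0\}$, the function $u$ is continuous and locally Lipschitz in $x$. So $\Lambda^\alpha u$ is continuous there and $b$ is $C^1$ in $x$. Consequently (5) and (14) hold classically along characteristics in this set.

As in (24) below, $\rho(Z)\mathcal L\le CA^\alpha Z^{1-\alpha}$. Hence, for $t\le T$ and small $Z>0$,
$$D_tZ\le-\Theta(Z)+CZ+C\nu A(T)^\alpha Z^{1-\alpha}\le-cZ^{1-\gamma}.$$
Thus $Z$ reaches zero within time $CZ^\gamma$, and it cannot leave zero. This proves (ii).

If $\Sigma(t)$ contains $j$ distinct points, then (i) gives
$$\liminf_{k\to\infty}k^{1/\gamma}|\{u(t)>k\}|\ge 2j/A(t).$$
Fatou's lemma and (10) prove (iii). ∎

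*Proof of Corollary 1.* Necessity follows from Theorem 1(ii). For sufficiency, consider $u_0=(\epsilon^2+\sin^2x)^{-\gamma/2}$. These data have bounded mass, $[u_0]\le1$ and maximum $\epsilon^{-\gamma}$. So $T$ and $k_0$ in Theorem 2(ii) can be chosen independently of $\epsilon$. For small $\epsilon$, $\Sigma(t)\neq\emptyset$ on $[T/2,T]$. The same holds for all data close enough to $u_0$ in $C^1$. ∎

## 7. Proof of Theorem 3

It suffices to show that two weak solutions $u_1,u_2$ with the same datum in $\mathcal X$ agree for a short time. Indeed, the set of times where they agree is closed, and we can restart whenever the common value lies in $\mathcal X$.

Let $U_i=M+u_i$ and $z_i=1/U_i$, where $M\ge1$ will be large. By Theorem 2, for a short time,
$$|z_i(t,x)-z_i(t,x')|\le C_0|x-x'|^\gamma,$$
with $C_0\ge1$ independent of $M$. We use Lemma 7 in the appendix and its notation $s,q,\epsilon,\ell(V),\Gamma(V)$. The letter $H$ denotes integrable functions of time, which may depend on all constants. By Lemma 2, $\|U_i\|_{L^q}^q$ is such a function.

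### 7.1. Lagrangian variables

Let $X_i(t,a)$ be the characteristic of $u_i$ starting at $a$. Call the label $a$ *regular for $u_i$* until this characteristic meets the singular set. By Theorem 2(ii), it stays singular afterwards. From now on, quantities with index $i$ are evaluated at $X_i(t,a)$. Put
$$J_i=\exp\int_0^t(v_i-u_i)\quad\text{for regular labels},\qquad J_i=0\quad\text{otherwise}.$$
Then $J_i=\partial_aX_i$ almost everywhere. For singular labels this holds because the monotone Lipschitz map $X_i(t,\cdot)$ sends them into a null set. Thus $dx=J_i\,da$.

Lemma 7 gives $\frac d{dt}\log U_i\le CU_i+H$. Hence $\int U_i\,dt$ diverges when a label becomes singular, and $J_i$ is continuous in time. For regular labels,
$$\dot J_i=(M+v_i-U_i)J_i,\qquad \frac{\dot U_i}{U_i}=\kappa U_i+e_i-\nu z_i\Lambda^\alpha u_i,\tag{18}$$
where $e_i=-2\kappa M+\kappa M^2z_i+(\mu-v_i)(1-Mz_i)$.

### 7.2. A distance between the solutions

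Let $J_*=\min\{J_1,J_2\}$. Let $U^+$ and $U^-$ be the larger and the smaller of $U_1,U_2$. Let $U^*$ be the one that belongs to the larger Jacobian. For labels regular for both solutions, define
$$\varphi=1-\frac{U^-}{U^+},\qquad n=\frac\mu2|J_1-J_2|+J_*\varphi,\qquad D=U^*|J_1-J_2|+U^+J_*\varphi.$$
For labels regular only for $u_i$, set $n=\frac\mu2J_i$ and $D=U_iJ_i$. For the remaining labels, set $n=D=0$. Then $n$ is continuous in time, and
$$|U_1J_1-U_2J_2|\le D\le2(U_1J_1+U_2J_2),$$
where $U_iJ_i=0$ on singular labels.

First keep only the terms $-U_iJ_i$ and $\kappa U_i$ in (18). Suppose, say, that $J_1\le J_2$. These terms give
$$\frac d{dt}(J_2-J_1)=-U_2(J_2-J_1)+(U_1-U_2)J_1,$$
$$\frac d{dt}(J_1\varphi)=(\kappa U^--U_1)J_1\varphi\le-\mu U_1J_1\varphi.$$
Since $|U_1-U_2|=U^+\varphi$, their contribution to $\dot n$ is at most $-\frac\mu2D$, whichever of $U_1,U_2$ is larger.

For the other terms we use $|e_1-e_2|\le C_M\varphi+|v_1-v_2|$. Thus, for almost every time,
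$$\dot n+\frac\mu2D\le C_Mn+2J_*|v_1-v_2|+\nu J_*S,\tag{19}$$
where
$$S=\frac{U_j}{U_i}\big(z_j\Lambda^\alpha u_j-z_i\Lambda^\alpha u_i\big),\qquad U_i=U^+,\quad U_j=U^-.$$
If the label is singular for either solution, (19) holds without its last two terms. By Lemma 7, the right side is integrable in $(t,a)$.

### 7.3. Control of the signal

Fix $\Omega\ge1$ with $16\pi\|G\|_{L^\infty}/\Omega\le\mu/4$. The set $\Sigma(0)$ is closed and null. So there is a smooth periodic weight $\omega(a)$ with
$$1\le\omega\le\Omega,\qquad \int_{\mathbb T}\omega\le4\pi,\qquad \omega=\Omega\ \text{ on an open set }O\supset\Sigma(0).$$
Shorten the time interval, independently of $M$, so that $J_i\le2$ everywhere, while $u_i\le C$ and $J_i\ge1/2$ for labels outside $O$. Since $\partial_a\omega=0$ in $O$,
$$|\omega(a)-\omega(a')|\le C|X_i(a)-X_i(a')|.$$
Moreover, $D\le C_Mn$ outside $O$.

From $v_i(a)=\int G(X_i(a)-X_i(a'))\,(u_iJ_i)(a')\,da'$ we obtain
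$$|v_1-v_2|\le\|G\|_{L^\infty}\int D+C_M\int n\le\frac{\|G\|_{L^\infty}}\Omega\int\omega D+C_M\int n.$$
Therefore
$$\int2\omega J_*|v_1-v_2|\le\frac\mu4\int\omega D+C_M\int n.\tag{20}$$

### 7.4. Control of the diffusion

We claim that, for every $\delta>0$,
$$\int\omega J_*S\le C\Omega\big(M^{\alpha/\gamma-1}+\delta\big)\int D+H\int n,\tag{21}$$
with $C$ independent of $M$ and $\delta$.

A prime denotes evaluation at a second label $a'\in\mathbb R$. For $m=1,2$ let
$$d_m=|X_m-X_m'|,\qquad k_m=K(d_m)J_m',\qquad k_*=K(\max\{d_1,d_2\})J_*'\le k_m.$$
Then
$$z_m\Lambda^\alpha u_m=\int k_m\Big(1-\frac{U_m'}{U_m}\Big)\,da'.$$
We split $k_m=k_*+(k_m-k_*)$. By periodicity, the domains $\mathbb T$ and $\mathbb R$ of the two labels may be exchanged in double integrals.

**Step 1: the common kernel.** Its contribution to $S$ is
$$\int\frac{k_*}{U_i}\big(U_i'-U_j'-\varphi U_i'\big)\,da'\le\int k_*\Big(\frac{(U^+)'}{U^+}\varphi'-\frac{U_i'}{U_i}\varphi\Big)\,da'.$$
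In this step we truncate $K$ from above. The bound will be uniform, and the truncation is removed on the left by dominated convergence.

Multiply by $\omega J_*$ and integrate. Since $J_*k_*$ is symmetric, we may exchange $a$ and $a'$ in the first term. Using $U^+/(U^+)'\le U_i/U_i'$, we obtain at most
$$\iint J_*k_*\varphi\Big(\omega'\frac{U_i}{U_i'}-\omega\frac{U_i'}{U_i}\Big)\le\iint J_*k_i\varphi\big(|\omega-\omega'|+2\Omega U_i|z_i-z_i'|\big).$$
By Lemma 7(a), this is at most $H\int n+C\Omega M^{\alpha/\gamma-1}\int D$.

**Step 2: the difference of the Jacobians.** The rest of $S$ is at most
$$\frac{U^-}{U^+}\sum_m\int(k_m-k_*)\,U_m'\,|z_m-z_m'|\,da'.$$
Fix $m$ and let $l$ be the other index. Then
$$k_m-k_*\le K(d_m)(J_m'-J_l')_++2k_m\Big(1-\frac{d_m}{d_l}\Big)_+.\tag{22}$$
For the first summand, integrate in $a$ first and use $J_*\le J_m$. By Lemma 7(a), its contribution to (21) is at most
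$$C\Omega M^{\alpha/\gamma-1}\int U_m(J_m-J_l)_+\le C\Omega M^{\alpha/\gamma-1}\int D.$$

**Step 3: the difference of the distances.** Let $\vartheta$ be the image under $X_l$ of the measure $(J_l-J_m)_+\,da$. Then
$$\vartheta(\mathbb T)\le C\int n,\qquad \int_{\mathbb T}U_l\,d\vartheta\le\int D.$$
With $x=X_l(a)$, we have
$$\Big(1-\frac{d_m}{d_l}\Big)_+\le\frac{\vartheta([x-2d_m,x+2d_m])}{d_m}.\tag{23}$$
Indeed, if $d_l\le2d_m$, the numerator is at least $d_l-d_m$. If $d_l>2d_m$, consider the labels between $a$ and $a'$ that $X_l$ maps within distance $2d_m$ of $x$. Their image has length $2d_m$ under $X_l$ and at most $d_m$ under $X_m$. So the numerator is at least $d_m$.

By (23), the pairs with $d_m\ge1$ contribute at most $C\Omega\|U_m\|_{L^1}\vartheta(\mathbb T)$. For the other pairs we use $|z_m-z_m'|\le C_0d_m^\gamma$ and Fubini's theorem. Their contribution is at most $C\Omega\int_{\mathbb T}Q\,d\vartheta$, where
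$$Q(y)=\int_{\mathbb R}J_*\frac{U^-}{U^+}\,I\,da,\qquad I=\int_{\varrho/2\le|h|<1}|h|^{s-2}\,U_m(X_m(a)+h)\,dh,$$
and $\varrho=|X_l(a)-y|$.

Let $V=U_l(y)$ and $\ell=\ell(V)$, and form $\Gamma$ with the function $U_m$. If $\varrho\ge\ell$, Hölder's inequality gives
$$I\le C\varrho^{s-1-1/q}\|U_m\|_{L^q}.$$

If $\varrho<\ell$, then $U_l(X_l(a))\le2V$. Put $V_1=\max\{V,U_m(X_m(a))\}$, so that $U^-/U^+\le2V/V_1$. By Lemma 7(b),
$$I\le C\varrho^{\epsilon-1}V_1^{\epsilon/\gamma}\Gamma(V_1).$$
Both powers of $V_1$ in this bound are at most one. Hence
$$\frac{U^-}{U^+}I\le C\varrho^{\epsilon-1}V^{\epsilon/\gamma}\Gamma(V).$$

Now use $J_*\,da\le dx$ and integrate the two bounds in $\varrho$. By Lemma 7(c),
$$Q(y)\le C\Gamma(V)\le\delta U_l(y)+H.$$
Integrating against $\vartheta$ completes the proof of (21).

### 7.5. Conclusion

Choose $M$ large and $\delta$ small, so that $C\nu\Omega(M^{\alpha/\gamma-1}+\delta)\le\mu/4$. By (19), (20) and (21),
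$$\int\omega n(t)\le\int_0^tH\int\omega n.$$
Gronwall's lemma gives $n=0$. Thus $J_1=J_2$, and $U_1=U_2$ on regular labels.

It follows that $X_1-X_2$ does not depend on $a$, and that $u_1(t)$ is the translate of $u_2(t)$ by this amount. The velocities are related by the same translation, so $\partial_t(X_1-X_2)=0$. Hence $u_1=u_2$. ∎

*Proof of Corollary 2.* Fix $T$. For small $\nu$ we have $T<T^*$, and Theorem 2 bounds $[u(t)]$ on $[0,T]$ uniformly in $\nu$. So each truncation $\min\{u,k\}$ is uniformly Lipschitz in $x$. Together with (10), this gives compactness in $L^2_{t,x}$, as in Section 5.1. Every limit is a weak solution with $\nu=0$. In that case $\alpha$ plays no role and $T^*=\infty$, so the limit is unique by Theorem 3. ∎

## Appendix A. Pointwise estimates for the fractional Laplacian

**Lemma 6.** *Let $\alpha<\gamma$ and $U=\mathcal U(Z)\in L^1(\mathbb T)$. Let $d=x-y\ge0$, $0\le\eta<\xi\le\zeta_0$ and $Ad\le\xi-\eta$, and assume (17). Then*
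$$\rho(\xi)\int K(h)\big(\mathcal U(\xi)-U(x+h)\big)\,dh-\rho(\eta)\int K(h)\big(\mathcal U(\eta)-U(y+h)\big)\,dh\le CA^\alpha\xi^{-\alpha}(\xi-\eta),$$
*where the second term is omitted if $\eta=0$.*

*Proof.* By (17) and the convexity of $\mathcal U$,
$$\rho(\xi)\int K(h)\big(\mathcal U(\xi)-U(x+h)\big)_+\,dh\le\int K(h)\min\{A|h|,C\xi\}\,dh\le CA^\alpha\xi^{1-\alpha}.\tag{24}$$
This settles the case $\eta=0$.

For $\eta>0$, set $\theta=\frac{1+\alpha}{1+\sigma}<1$ and $\ell=\theta\eta/A$. By (17), $Z(y+h)\ge\eta-A|h|$. If $|w-y|\ge\ell$, Bernoulli's inequality gives
$$\frac{|w-x|}{|w-y|}\le1+\frac{\xi-\eta}{\theta\eta}\le\Big(\frac\xi\eta\Big)^{1/\theta}.$$
Together with (12), this yields
$$\rho(\eta)K(w-y)\le\rho(\xi)K(w-x)\qquad\text{for }|w-y|\ge\ell.\tag{25}$$
Thus distant mass, however singular, lowers $Z$ at $x$ at least as fast as at $y$.

*Case $\eta\le\xi/2$.* In the second integral, the range $|h|<\ell$ contributes at most $CA\ell^{1-\alpha}\le CA^\alpha\xi^{1-\alpha}$. By (25), the range $|h|\ge\ell$ contributes at most
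$$\rho(\xi)\int K(w-x)\big(U(w)-\mathcal U(\xi)\big)_+\,dw.$$
This is cancelled by the negative part of the first integral. We conclude by (24), since $\xi\le2(\xi-\eta)$.

*Case $\eta>\xi/2$.* For $|h|<\ell$ put $\tau=\min\{Z(y+h)-\eta,\ A|h|\}$. By (17),
$$|\tau|\le A|h|,\qquad Z(x+h)\le\xi+\tau,\qquad Z(y+h)\ge\eta+\tau.$$
So the combined integrand is at most $K(h)(\Xi(\xi)-\Xi(\eta))$, where
$$\Xi(\zeta)=\int_0^\tau\frac{\rho(\zeta)}{\rho(\zeta+s)}\,ds.$$
By (12) and $|\tau|\le\theta\eta$, we have $|\Xi'|\le C|\tau|/\eta$ on $[\eta,\xi]$. Hence the range $|h|<\ell$ contributes at most $C(\xi-\eta)\ell^{-\alpha}$.

In the range $|h|\ge\ell$, the terms without $U$ obey the same bound, because $\rho\,\mathcal U$ is Lipschitz. The terms with $U$ equal
$$\int U(w)\Big(\rho(\eta)K(w-y)\mathbf 1_{|w-y|\ge\ell}-\rho(\xi)K(w-x)\mathbf 1_{|w-x|\ge\ell}\Big)\,dw.$$
By (25), the integrand can be positive only where $|w-x|<\ell\le|w-y|$. This set has measure at most $d$, and on it $Z\ge(1-\theta)\eta$ by (17). Its contribution is at most
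$$C\eta\,d\,\ell^{-1-\alpha}\le C(\xi-\eta)\ell^{-\alpha}.$$
Finally, $\ell^{-\alpha}\le CA^\alpha\xi^{-\alpha}$. ∎

Now assume $\alpha<\gamma(1-\gamma)$ and put $s=\gamma-\alpha$. Choose $q\in(1,1/\gamma)$ so close to $1/\gamma$ that
$$\lambda:=\frac{1/q-s}\gamma<1-\frac1q.$$
This is the only place where we need more than $\alpha<\gamma$. Choose $\epsilon\in(0,s)$ with $\lambda+\epsilon/\gamma\le1$.

**Lemma 7.** *Let $U\in L^q(\mathbb T)$ with $U\ge M\ge1$. Suppose that $z=1/U$ satisfies $|z(x)-z(x')|\le C_0|x-x'|^\gamma$, with $C_0\ge1$. For $V\ge1$ put*
$$\ell(V)=(2C_0V)^{-1/\gamma},\qquad \Gamma(V)=V^{\alpha/\gamma}+V^\lambda\|U\|_{L^q}.$$
*The following hold, with constants independent of $M$.*

*(a) $\displaystyle\int K(h)|z(x)-z(x+h)|\,dh\le CM^{\alpha/\gamma-1}$.*

*(b) If $U(x)\le V$, then $U\le2V$ within distance $\ell(V)$ of $x$, and*
$$\int_{|h|<1}|h|^{s-e-1}U(x+h)\,dh\le CV^{e/\gamma}\Gamma(V)\qquad\text{for }e\in\{0,\epsilon\}.$$
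*In particular, $\displaystyle z(x)\int K(h)|U(x)-U(x+h)|\,dh\le C\Gamma(U(x))$.*

*(c) $\Gamma(V)\le\delta V+C_\delta(1+\|U\|_{L^q}^q)$ for every $\delta>0$.*

*Proof.* For (a), use $|z(x)-z(x+h)|\le\min\{C_0|h|^\gamma,1/M\}$.

For (b), note that $z(x+h)\ge1/(2V)$ when $|h|\le\ell(V)$. Split the integral at $|h|=\ell(V)$ and apply Hölder's inequality to the outer part. This gives the bound
$$C\ell(V)^{s-e}V+C\ell(V)^{s-e-1/q}\|U\|_{L^q}.$$
The last assertion of (b) follows from the identity
$$z(x)|U(x)-U(x+h)|=U(x+h)|z(x)-z(x+h)|.$$

Part (c) is Young's inequality, since $\lambda q/(q-1)<1$. ∎
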